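\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\di}{\partial}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
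\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Defining relations for the $\Wc$-algebras in types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit formula for all operator products between the generators of the
principal affine $\Wc$-algebras of types $B$, $C$ and $D$ in arbitrary rank.
The relations are encoded by one family of hypergeometric series ${}_3F_2$.
The formula extends to the even spin $\Wc_\infty$-algebra. It proves that the operator
products of this algebra are quadratic in the Lukyanov--Fateev generators, a property
which Proch\'azka discovered by computation in low weights.
\end{abstract}

\section{Introduction}

The quantum Drinfeld--Sokolov reduction attaches to a simple Lie algebra $\g$ of rank $n$
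and a level $k\in\CC$ a vertex algebra $\Wc^k(\g)$, the {\it principal $\Wc$-algebra\/}
\cite{ff}. It is freely generated by $n$ fields, and so it is determined by the operator
products between these fields. The products are nonlinear, and the problem of writing them
down for unbounded rank goes back to the first papers on the subject.

In type $A$, Lukyanov \cite{l} showed that the coefficients of the quantum Miura
transformation satisfy quadratic relations, and closed expressions for the structure constants
were given by Proch\'azka \cite{p:qb}. In the classical limit the types $B$, $C$ and $D$
are obtained by folding: one works with products of first order operators which are
self-adjoint up to a sign \cite{ds}. The two halves of such a product contain the same free
fields, so the product does not make sense as it stands after quantization.

Lukyanov and Fateev \cite{lf} dealt with this in type $D$ by keeping one half of the product.
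It gives a field $P$ of weight $n$, and the other generators appear in the expansion of $P(z)P(w)$.
As $n$ grows, these generators give rise to the {\it even spin $\Wc_\infty$-algebra\/}.
This algebra was studied in \cite{cgkv} and constructed by Kanade and Linshaw \cite{kl}.
Its quotients include the $\Wc$-algebras of types $B$ and $C$ and the orthosymplectic
families of \cite{cl}. The structure constants in \cite{kl} are found recursively, by solving
Jacobi identities. Proch\'azka \cite{p:es} computed the products of the Lukyanov--Fateev
generators in low weights and found them to be quadratic. To our knowledge, neither a proof
for all weights nor a general formula for the structure constants has been available.

We supply both. The formula is given in Theorem~\ref{thm:d}. It expresses the singular part
of the product of two generating series through its regular part, by means of an operator
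which multiplies certain monomials by hypergeometric series. We deduce that the even spin algebra
is quadratic and that its structure constants are polynomial in its two parameters
(Theorem~\ref{thm:univ}). We also obtain complete sets of defining relations for $\Wc^k(\oa_{2n})$
at every noncritical level (Corollary~\ref{cor:d}), and for $\Wc^k(\oa_{2n+1})$ and $\Wc^k(\spa_{2n})$
at every noncritical level but one (Theorem~\ref{thm:bc}).

The proof describes the product of four fields $P$. Products of Miura factors at several points
are related to the Calogero system, as was shown by Gaiotto and Rap\v c\'ak \cite{gr}.
We construct a space of rational functions in three variables which is stable under the
Calogero operator. The resolvent cubic then reduces four variables to three. The resulting
space is small enough for each of its elements to be determined by its regular part.

\section{Definitions and preliminaries}

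\subsection{Vertex algebras and free fields}\label{subsec:va}

We follow \cite{fb} and \cite{k}. The vacuum vector is $\vac$, the translation operator is $T$,
and $a(z)=\sum_r a_{(r)}z^{-r-1}$ is the field of an element $a$. We write $\no{ab}=a_{(-1)}b$.
All vertex algebras below are graded by nonnegative integer weights.

Let $a_1,a_2,\dots$ be elements of positive weights, and fix a total order on the symbols $T^ra_i$.
An {\it ordered monomial\/} is a right-nested normally ordered product of such symbols, arranged
in this order. Its {\it length\/} is the number of factors; the monomial of length zero is $\vac$.
Suppose that all products $a_{i\,(r)}a_j$ with $r\geqslant0$ are linear combinations of ordered
monomials. Then the ordered monomials span a vertex subalgebra. If they are linearly independent,
the subalgebra is {\it freely generated\/} by the $a_i$, and it is determined by
those linear combinations \cite{dsk}. We call them its {\it defining relations}.

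Let $\Hc$ be the Heisenberg vertex algebra generated by $J$ with $J(z)J(w)\sim(z-w)^{-2}$,
and let $\Hc_n=\Hc^{\otimes n}$ have generators $J_1,\dots,J_n$. As a vector space, $\Hc_n$
is the algebra of polynomials in the variables $T^rJ_l$. The {\it leading term\/} of an element
is obtained by setting all variables with $r>0$ equal to zero.
Let $\al$ be an indeterminate and set $\KK=\CC(\al)$.

\begin{lem}\label{lem:free}
Let $a_1,\dots,a_m\in\Hc_n[\al]$ be homogeneous elements whose leading terms do not depend on $\al$
and are algebraically independent. Then their ordered monomials are linearly independent
at every value $\al\in\CC$. If an element of $\Hc_n[\al]$ is a $\KK$-linear combination of these
monomials, then the coefficients belong to $\CC[\al]$.
\end{lem}

\begin{proof}
Grade $\Hc_n$ by the total number of derivatives. A Wick contraction removes two variables and
preserves the weight, so it raises this degree. Hence the lowest component of an ordered monomial is the
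corresponding commutative monomial in the derivatives of the leading terms. These derivatives are
algebraically independent by the Jacobian criterion. This proves the first claim. If the coefficients
in the second claim had a pole, their most singular terms would give a linear relation between
the monomials at that value of $\al$.
\end{proof}

\subsection{Screening operators}

Let $\g$ be $\oa_{2n}$ with $n\geqslant3$, or $\oa_{2n+1}$ or $\spa_{2n}$ with $n\geqslant2$.
Let $\epsilon_1,\dots,\epsilon_n$ be an orthonormal basis of $\CC^n$. We parameterize the noncritical
levels by $\ga\in\CC\setminus\{0\}$ and define a vector $\be_0$ as follows:
\[
\begin{array}{c|ccc}
\g&\oa_{2n}&\oa_{2n+1}&\spa_{2n}\\ \hline
\ga^{-2}&k+2n-2&k+2n-1&2(k+n+1)\\
\be_0&\ga(\epsilon_1+\epsilon_2)&\ga\,\epsilon_1&2\ga\,\epsilon_1
\end{array}
\]
Set $\be_l=\ga(\epsilon_{l+1}-\epsilon_l)$ for $l=1,\dots,n-1$, and write
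$J_v=\sum_l(v,\epsilon_l)J_l$ for $v\in\CC^n$. The {\it screening operator\/} $Q_\be$ is the residue
of the vertex operator of momentum $\be$. Its kernel is a vertex subalgebra of $\Hc_n$ containing
the elements
\begin{equation}\label{ker}
J_v\quad\text{with}\quad (v,\be)=0,\qquad\text{and}\qquad J_\be^2+\big((\be,\be)-2\big)\,TJ_\be .
\end{equation}
We will use the following known description; see \cite[Ch.~15]{fb}, and \cite{a}, \cite{acl}
for the Miura map at arbitrary level.

\begin{prop}\label{prop:ff}
The Miura map identifies $\Wc^k(\g)$ with a graded subalgebra of $\Hc_n$, each weight space of which
depends continuously on $\ga$. Its character is that of a vertex algebra freely generated by
$n$ elements whose weights are the degrees of the basic invariants of $\g$. For generic $\ga$
it coincides with the intersection of the kernels of $Q_{\be_0},\dots,Q_{\be_{n-1}}$.
\qed
\end{prop}

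\subsection{The Miura recursion}

Following \cite{lf}, define $P_n\in\Hc_n[\al]$ by
\[
P_n(z)=\big(\al\di_z+J_n(z)\big)\cdots\big(\al\di_z+J_1(z)\big)\,1,\qquad P_0=\vac .
\]
Each weight component of $P_n(z_1)\cdots P_n(z_m)\vac$ is the expansion of a rational function.
We denote the formal sum of these functions by $G_{m,n}$. Let $J(z)_+=e^{zT}J$, regarded as an
operator of multiplication. By the Wick theorem,
\begin{equation}\label{wick}
G_{m,n+1}=M_m\,G_{m,n},\qquad
M_m=\sum_{\mu}\ \prod_{\{a,b\}\in\mu}\frac1{(z_a-z_b)^2}\ \prod_{c\notin\mu}\big(\al\di_c+J(z_c)_+\big).
\end{equation}
Here $J=J_{n+1}$, the sum is over all sets $\mu$ of disjoint pairs in $\{1,\dots,m\}$, and $c$
runs over the unpaired indices.

Let $\nu$ be another indeterminate and set
\[
\ka_j=\ka_j(\nu)=1-\al^2(2\nu-2j)(2\nu-2j+1),\qquad N_i(\nu)=\ka_1\ka_2\cdots\ka_i .
\]
Note that $\ka_j(\nu+1)=\ka_{j-1}(\nu)$. To a family $W_0=\vac,W_2,W_4,\dots$ of elements of
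a vertex algebra $\Vc$, indexed by their weights, we attach the series
\begin{equation}\label{B}
B(x)=\sum_{i\geqslant0}\frac{W_{2i}}{N_i(\nu)}\,x^{2i}.
\end{equation}
Put $J^\pm=J(\pm x/2)_+$ and define a new family in $\Hc\otimes\Vc$ by
\begin{equation}\label{rec}
\begin{aligned}
W'_{2i}&=W_{2i}+\sum_{j=0}^{i-1}\ka_{j+1}\cdots\ka_{i-1}\ \big[x^{2(i-j-1)}\big]\,D_j\,W_{2j},\\
D_j&=\frac{\al^2}4\,T^2+\frac\al2\,(J^++J^-)\,T+2\al(\nu-j)\,\frac{J^+-J^-}{x}+J^+J^-,
\end{aligned}
\end{equation}
where the brackets extract a coefficient. This formula is polynomial in $\al$ and $\nu$.

Let $B'(x)$ be the series \eqref{B} of the new family, with $\nu$ replaced by $\nu+1$.
In the variables $z_1=z+x/2$ and $z_2=z-x/2$, the recursion is equivalent to
\begin{equation}\label{recb}
M_2\big(x^{-2\nu}e^{zT}B(x)\big)=\ka_0\,x^{-2\nu-2}e^{zT}B'(x).
\end{equation}
Indeed, by translation covariance it suffices to compare the two sides at $z=0$. There
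$\di_1=T/2+\di_x$ and $\di_2=T/2-\di_x$. The part $x^{-2}-\al^2\di_x^2$ of $M_2$ multiplies
$x^{2j-2\nu}W_{2j}$ by $\ka_jx^{-2}$, and the remaining part acts on it as $D_j$.
It remains to use $N_i(\nu+1)=\ka_0N_{i-1}(\nu)$ for $i\geqslant1$.

Start with the trivial family $\vac,0,0,\dots$ and apply \eqref{rec} with $\nu=0,1,\dots,n-1$
in turn. We get elements $W^{(n)}_{2i}\in\Hc_n[\al]$. By \eqref{wick} and \eqref{recb},
\begin{equation}\label{PP}
e^{-xT/2}\,P_n(x)P_n=N_n(n)\,x^{-2n}\sum_{i\geqslant0}\frac{W^{(n)}_{2i}}{N_i(n)}\,x^{2i}.
\end{equation}
These are the generators of \cite{lf} and \cite{p:es}, with the expansion taken at the midpoint.
For the leading terms, \eqref{rec} reads $W'_{2i}=W_{2i}+J^2\,W_{2i-2}$. So the leading term of
$W^{(n)}_{2i}$ is the $i$-th elementary symmetric polynomial in $J_1^2,\dots,J_n^2$.

\section{Products of three and four fields}

In this section all scalars are in $\KK$, and $g=\al^{-2}$.

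\subsection{The Calogero operator}

Let $\Ac_m$ be the algebra of operators on rational functions of $z_1,\dots,z_m$ generated by the
symmetric polynomials and the Calogero operator
\[
C=\frac12\sum_{a=1}^m\di_a^2-\sum_{a<b}v_{ab},\qquad v_{ab}=\frac{g}{(z_a-z_b)^2}.
\]
The next lemma is a form of the relation between Miura operators and the Calogero system \cite{gr}.
Sums over pairings as Calogero integrals go back to \cite{sk}, and the use of iterated commutators
to \cite{b}. We include a direct proof.

\begin{lem}\label{lem:cal}
The coefficient of any monomial of $\Hc_n$ in $G_{m,n}$ belongs to $\Ac_m\cdot1$. It becomes a polynomial
after multiplication by $\prod_{a<b}(z_a-z_b)^{2n}$.
\end{lem}

\begin{proof}
The operator $M_m$ raises the order of the pole along $z_a=z_b$ by at most two, which gives the
second claim. For the first claim, set $L_c=z_c+\zeta\di_c$ and
\[
\Theta(\zeta)=\sum_\mu\ \prod_{\{a,b\}\in\mu}\zeta^2v_{ab}\ \prod_{c\notin\mu}L_c .
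\]
We will check that $d\Theta/d\zeta=[C,\Theta]$. The factors in a summand involve disjoint sets of
variables. With primes denoting derivatives in $z_a$, we have
\begin{align*}
\big[\tfrac12\di_c^2,L_c\big]&=dL_c/d\zeta,\\
\big[\tfrac12(\di_a^2+\di_b^2),\zeta^2v_{ab}\big]&=\zeta^2\big(v'_{ab}(\di_a-\di_b)+v''_{ab}\big),\\
[L_aL_b,v_{ab}]&=2\zeta v_{ab}-\zeta^2\big(v'_{ab}(\di_a-\di_b)+v''_{ab}\big).
\end{align*}
The last two expressions add up to $d(\zeta^2v_{ab})/d\zeta$, so these three kinds of terms
give $d\Theta/d\zeta$. The only other terms arise from $v_{ab}$, where $a$ is unpaired and $b$
is paired with some $c$. They contain the factor $\zeta^3v'_{ab}v_{bc}$. Its sum over the six
orderings of a fixed triple is proportional to
\[
(XYZ)^{-3}\big(Y(Z^3-X^3)+Z(X^3-Y^3)+X(Y^3-Z^3)\big),
\]
where $X,Y,Z$ are the cyclic differences of the three variables. The polynomial in parentheses is
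alternating of degree four, hence divisible by $X+Y+Z=0$.

Thus $\Theta(\zeta)=e^{\zeta\ad C}(z_1\cdots z_m)$ has coefficients in $\Ac_m$. Let $\Theta_m$ be the
coefficient of $\zeta^m$. For a polynomial $\varphi$ put $\Phi=\sum_c\varphi(z_c)$. Then
$e^{-\ad\Phi}\,\Theta_m$ is a finite sum which lies in $\Ac_m$. It equals $\al^{-m}M_m$ with
$J(z)_+$ replaced by $\al\varphi'(z)$. Since $\varphi$ is arbitrary, the coefficient of every monomial
in the variables $T^rJ$ in $M_m$ belongs to $\Ac_m$. Now apply \eqref{wick} and $G_{m,0}=1$.
\end{proof}

\subsection{Three variables}

Denote the variables by $u_1,u_2,u_3$ and set
\[
\rho=u_1+u_2+u_3,\quad p=\frac12\sum_{a<b}(u_a-u_b)^2,\quad
q=\prod_a(3u_a-\rho),\quad \De=\prod_{a<b}(u_a-u_b).
\]
The symmetric polynomials are generated by $\rho,p,q$, and $q^2=4p^3-27\De^2$.
Define nonzero scalars $\la_b$ for $b\in\ZZ$ by
\[
\la_0=1,\qquad \la_{b-1}=\big(g-2b(2b-1)\big)\la_b .
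\]
We use the convention $1/a!=0$ for negative integers $a$. For $d\in\ZZ$, $n\geqslant0$ and a polynomial $\pi$ set
\[
e_{a,b}=\frac{\la_b}{a!}\,p^a\De^{2b},\qquad
f_{d,n}[\pi]=\sum_{b\in\ZZ}\frac{\pi(b)}{(b+n)!}\ e_{d-3b,\,b}.
\]
The sum is finite. Let $\Qc_n$ be the span of the rational functions
\begin{equation}\label{Qn}
\rho^j\,q^\ve f_{d,n}[\pi],\qquad j\geqslant0,\quad \ve\in\{0,1\},\quad d\in\ZZ,\quad \deg\pi\leqslant d+n+\ve .
\end{equation}
We have
\begin{equation}\label{incl}
f_{d,n}[\pi]=f_{d,n+1}[(b+n+1)\pi],
\end{equation}
so that $\Qc_n\subset\Qc_{n+1}$. Let $\Qc$ be the union of these spaces. It contains $1=f_{0,0}[1]$.

\begin{prop}\label{prop:three}
The space $\Qc$ is stable under $\Ac_3$. If $f\in\Qc$ and $\De^{2n}f$ is a polynomial, then $f\in\Qc_n$.
In particular, all coefficients of $G_{3,n}$ belong to $\Qc_n$.
\end{prop}

\begin{proof}
Multiplication by $\rho$ preserves $\Qc_n$. So does multiplication by $p$, because
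\[
p\,f_{d,n}[\pi]=f_{d+1,n}[(d+1-3b)\pi].
\]
For multiplication by $q$, only the case $\ve=1$ needs an argument. We have
$q^2f_{d,n}[\pi]=f_{d+3,n}[\wt\pi]$ with
\[
\wt\pi(b)=4(d+3-3b)(d+2-3b)(d+1-3b)\,\pi(b)-27(b+n)\big(g-2b(2b-1)\big)\,\pi(b-1).
\]
The top terms cancel, and so $\deg\wt\pi\leqslant\deg\pi+2\leqslant(d+3)+n$, as required.

To apply $C$, use the identities
\begin{gather*}
\nabla^2p=6,\qquad \nabla^2q=\nabla^2\De=\nabla q\cdot\nabla\De=0,\\
\nabla\De\cdot\nabla\De=2p^2,\qquad \sum_{a<b}(u_a-u_b)^{-2}=p^2\De^{-2},
\end{gather*}
together with $\nabla p\cdot\nabla h=3(\deg h)\,h$ for homogeneous translation invariant $h$.
They give, for all integers $a,b$ and $\ve\in\{0,1\}$,
\[
C\,(q^\ve e_{a,b})=3(a+6b+3\ve)\,q^\ve e_{a-1,b}-(a+1)(a+2)\,q^\ve e_{a+2,b-1}.
\]
Hence $C\,(q^\ve f_{d,n}[\pi])=q^\ve f_{d-1,n+1}[\widehat\pi]$, where
\[
\widehat\pi(b)=3(d+3b+3\ve)(b+n+1)\,\pi(b)-(d-3b-1)(d-3b-2)\,\pi(b+1).
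\]
For $\pi=b^l$ the coefficient of $b^{l+2}$ in $\widehat\pi$ is zero, and the coefficient of $b^{l+1}$ is
$9(d+n+\ve-l)$. Therefore $\deg\pi\leqslant d+n+\ve$ implies $\deg\widehat\pi\leqslant d+n+\ve$.
This is the bound in \eqref{Qn} for the indices $d-1$ and $n+1$. Finally,
\[
C(\rho^jf)=\rho^j\,Cf+\tfrac32\,j(j-1)\rho^{j-2}f
\]
for translation invariant $f$. Thus $C\Qc_n\subset\Qc_{n+1}$, proving the first claim.

For the second claim we may assume by induction that $f\in\Qc_{n+1}$. Write
\[
f=\sum_{j,d,\ve}\rho^jq^\ve f_{d,n+1}[\pi_{jd\ve}],
\]
omitting the terms with $d+3n+3<0$, which are zero. The monomials $\rho^jq^\ve p^a$ remain
linearly independent on the plane $u_2=u_3$. Restricting $\De^{2n+2}f$ to this plane, we find that
$\pi_{jd\ve}(-n-1)=0$ for all indices. So $f\in\Qc_n$ by \eqref{incl}. The last claim now follows
from Lemma~\ref{lem:cal}.
\end{proof}

\subsection{Four variables}

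Introduce coordinates $z,s_1,s_2,s_3$ by
\begin{align*}
z_1&=z+\tfrac12(s_1+s_2+s_3),& z_3&=z+\tfrac12(-s_1+s_2-s_3),\\
z_2&=z+\tfrac12(s_1-s_2-s_3),& z_4&=z+\tfrac12(-s_1-s_2+s_3),
\end{align*}
and put $u_a=s_a^2$. The six differences $z_a-z_b$ are the forms $s_a\pm s_b$, so their product is
$\pm\De(u_1,u_2,u_3)$.

\begin{prop}\label{prop:four}
Every coefficient of $G_{4,n}$ is a linear combination of the functions
\begin{equation}\label{four}
z^h\,(s_1s_2s_3)^e\,f(u_1,u_2,u_3),\qquad h\geqslant0,\quad e\in\{0,1\},\quad f\in\Qc_n .
\end{equation}
\end{prop}

\begin{proof}
We first show that the span of the functions \eqref{four} with $f\in\Qc$ is stable under $\Ac_4$.
The permutations of the $z_a$ act on the $s_a$ by permutations and even numbers of sign changes.
So the symmetric polynomials in the $z_a$ are generated by $z$, $s_1s_2s_3$ and the symmetric
polynomials in the $u_a$. They preserve the span, since $(s_1s_2s_3)^2=u_1u_2u_3$.
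The Calogero operator in four variables is
\[
\frac18\,\di_z^2+\frac12\sum_a\di_{s_a}^2-g\sum_{a<b}\big((s_a-s_b)^{-2}+(s_a+s_b)^{-2}\big).
\]
Its first term acts on $z^h$. The other terms act on the factor $f$ in \eqref{four} as the operator
\[
\sum_a\big(2u_a\di_{u_a}^2+(1+2e)\di_{u_a}\big)-2g\sum_{a<b}\frac{u_a+u_b}{(u_a-u_b)^2}
=\frac13\Big[C,\Big[C,\sum_au_a^3\Big]\Big]+(2e-1)\,[C,\rho],
\]
where $C$ is the Calogero operator in $u_1,u_2,u_3$. This is an element of $\Ac_3$, and it preserves
$\Qc$ by Proposition~\ref{prop:three}.

By Lemma~\ref{lem:cal}, a coefficient of $G_{4,n}$ therefore has the form
$\sum_{h,e}z^h(s_1s_2s_3)^ef_{he}$ with $f_{he}\in\Qc$, and its product with $\De^{2n}$ is a polynomial.
Separate the powers of $z$ and the even and odd parts under $s\mapsto-s$. Since $s_1s_2s_3$ is
prime to $\De$, each $\De^{2n}f_{he}$ is a polynomial. Hence $f_{he}\in\Qc_n$ by Proposition~\ref{prop:three}.
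\end{proof}

\section{Relations in $\Wc^k(\oa_{2n})$}

For an integer $i\geqslant0$ let $\ve\in\{0,1\}$ be its parity and put $a=2\nu+(i-3\ve)/2$.
Introduce the power series in $w$ with constant term $1$,
\begin{multline}\label{F}
F_i(\nu;w)=\frac{(1+3w)^a\,(1-9w)^\ve}{(1-w)^{2\nu}}\\
\times\sum_{r\geqslant0}\frac{a(a-1)\cdots(a-3r+1)}{r!\ N_r(\nu)}
\left(\frac{4\al^2w(1-w)^2}{(1+3w)^3}\right)^{r}.
\end{multline}
If $\mu_\pm$ are the roots of $\al^2\mu(\mu-1)=1$, then the sum is the hypergeometric series
\[
{}_3F_2\Big({-}\frac a3,\frac{1-a}3,\frac{2-a}3\,;\ 1-\nu-\frac{\mu_+}2,\ 1-\nu-\frac{\mu_-}2\,;\
\frac{27w(1-w)^2}{(1+3w)^3}\Big).
\]

Let $\Lambda$ be the space of polynomials in $t,x^2,y^2$ which are invariant under the substitution
$(t,x,y)\mapsto(-t,y,x)$. Set
\[
\sigma=t(x^2-y^2),\qquad \rho=t^2+\frac{x^2+y^2}2,\qquad \tau=t^2-\frac{x^2+y^2}4,\qquad \xi=xy .
\]
The monomials $\sigma^e\rho^j\tau^i\xi^{2l}$ with $e\in\{0,1\}$ and $i,j,l\geqslant0$ form a basis
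of $\Lambda$. Define a linear map $S$ on $\Lambda$ by
\begin{equation}\label{S}
S:\ \sigma^e\rho^j\tau^i\xi^{2l}\ \mapsto\ \sigma^e\rho^j\tau^i\xi^{2l}\ F_i\Big(\nu-l;\frac{\xi^2}{4\tau^2}\Big),
\end{equation}
where the right hand side is expanded in powers of $x$ and $y$, with coefficients which are Laurent
monomials in $t$. The scalars which occur here belong to the ring
\[
R=\CC[\al^2,\nu][\ka_1^{-1},\ka_2^{-1},\dots].
\]
They can be evaluated in $\KK$ at any integer $\nu$.

The subscript $+$ will denote the part of a series with nonnegative powers of $t$. The map
$S_+:h\mapsto(Sh)_+$ is a degree preserving operator on $R\otimes\Lambda$. The operator $1-S_+$
raises the index $l$ in \eqref{S}, so it is nilpotent in each degree. Hence the map
\begin{equation}\label{Pi}
\Pi=S\,S_+^{-1}=\sum_{r\geqslant0}S\,(1-S_+)^r
\end{equation}
is defined over $R$. In degree $d$ only the terms with $4r\leqslant d$ are present. We define a map
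$\Pi^\circ$ on the polynomials in $t,x^2$ by the same formula, with $S$ replaced by
\[
S^\circ:\ t^ix^{2l}\ \mapsto\ t^ix^{2l}\,F_i\Big(\nu-l;\frac{x^2}{4t^2}\Big).
\]

All products of the members of a family $W_{2i}$ are collected in the series
\begin{equation}\label{G}
\Gc(t,x,y)=e^{-tT/2}\sum_{i,j\geqslant0}W_{2i}(t)\,W_{2j}\ \frac{x^{2i}\,y^{2j}}{N_i(\nu)N_j(\nu)}.
\end{equation}
Its component of weight $d$ is homogeneous of degree $d$ in $t,x,y$. By skew-symmetry we have
$\Gc(t,x,y)=\Gc(-t,y,x)$, so $\Pi$ can be applied to each component of $\Gc_+$.
For the family $W^{(n)}_{2i}$ we take $\nu=n$, and we also set
\[
\Kc(t,x)=e^{-tT/3}\sum_{i\geqslant0}P_n(t)\,W^{(n)}_{2i}\ \frac{x^{2i}}{N_i(n)}.
\]

\begin{thm}\label{thm:d}
For every $n\geqslant0$ the elements $W^{(n)}_{2i}$ and $P_n$ satisfy the relations
\begin{equation}\label{main}
\Gc=\Pi\,\Gc_+\qquad\text{and}\qquad \Kc=\Pi^\circ\,\Kc_+
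\end{equation}
over $\KK$, with $\nu=n$.
\end{thm}

\begin{proof}
In the variables $u_1,u_2,u_3$ put
\[
\tau=u_1-\frac{u_2+u_3}2,\qquad \xi=u_2-u_3,\qquad w=\frac{\xi^2}{4\tau^2}.
\]
Then
\begin{equation}\label{pqd}
p=\tau^2(1+3w),\qquad q=2\tau^3(1-9w),\qquad \De=\xi\,\tau^2(1-w).
\end{equation}
The polynomials $\pi$ allowed in \eqref{Qn} have the basis
\[
\pi_l(b)=(b+n)(b+n-1)\cdots(b+n-l+1),\qquad 0\leqslant l\leqslant d+n+\ve .
\]
Set $i=2(d+n+\ve-l)+\ve\geqslant0$ and $a=d+3n-3l$, so that $a=2(n-l)+(i-3\ve)/2$.
If $a<0$ then $f_{d,n}[\pi_l]=0$. Otherwise we substitute $b=l-n+r$ and use
$\la_{l-n+r}=\la_{l-n}\,\al^{2r}/N_r(n-l)$ to get
\[
f_{d,n}[\pi_l]=\frac{\la_{l-n}}{a!}\ p^a\,\De^{2l-2n}
\sum_{r\geqslant0}\frac{a(a-1)\cdots(a-3r+1)}{r!\ N_r(n-l)}\Big(\frac{\al^2\De^2}{p^3}\Big)^r .
\]
Comparing with \eqref{F} by means of \eqref{pqd}, we conclude that
\begin{equation}\label{span}
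\xi^{2n}\Qc_n\subset\operatorname{span}\big\{\rho^j\tau^i\xi^{2l}\,F_i(n-l;w)\ \big|\ i,j,l\geqslant0\big\}.
\end{equation}

Now evaluate $G_{4,n}$ at $z=0$, $s_1=t$, $s_2=(x+y)/2$ and $s_3=(x-y)/2$, that is, at the points
$z_{1,2}=(t\pm x)/2$ and $z_{3,4}=(-t\pm y)/2$. Then $4s_1s_2s_3=\sigma$, while $\rho,\tau,\xi$
become the polynomials in $t,x,y$ denoted by the same letters in \eqref{S}. By associativity
and \eqref{PP}, the expansion of $G_{4,n}$ in the domain $|x|,|y|\ll|t|$ equals
$N_n(n)^2\,\xi^{-2n}\,\Gc$. Proposition~\ref{prop:four} and \eqref{span} show that $\Gc=Sh$
for a series $h$ whose components lie in $\KK\otimes\Hc_n\otimes\Lambda$. Then $\Gc_+=S_+h$,
and the first relation follows.

For the second relation, evaluate $G_{3,n}$ at $u_1=2t/3$ and $u_{2,3}=-t/3\pm x/2$.
Then $\rho=0$, $\tau=t$ and $\xi=x$, and the expansion for $|x|\ll|t|$ equals $N_n(n)\,x^{-2n}\,\Kc$.
By Proposition~\ref{prop:three} and \eqref{span}, the series $\Kc$ lies in the image of $S^\circ$,
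and we conclude in the same way.
\end{proof}

\begin{example}\label{ex:vir}
The coefficients of $w$ in $F_0(\nu;w)$ and $F_1(\nu;w)$ are $8\nu/\ka_1$ and $4(2\nu-3)/\ka_1$.
The terms of degree at most three in $\Gc_+$ are
\[
\vac+\tfrac43(\rho-\tau)\,W_2+\tfrac12\,\sigma\,TW_2 .
\]
Taking the coefficient of $x^2y^2$ in \eqref{main} we get
\[
e^{-tT/2}\,W_2(t)W_2=\frac{2\nu\ka_1}{t^4}\,\vac+\frac{4}{t^2}\,W_2+O(1).
\]
So $W_2/2$ is a Virasoro element of central charge $\nu\big(1-\al^2(2\nu-1)(2\nu-2)\big)$.
At $\nu=n$ this is the known central charge in type $D_n$.
\qed
\end{example}

The coefficients of $\Gc_+$ are normally ordered products taken at the midpoint.
We now rewrite the relations in terms of the usual normal ordering.

\begin{cor}\label{cor:quad}
For $i,j\geqslant1$ and $r\geqslant0$ the first relation in \eqref{main} yields an expansion
\begin{equation}\label{ope}
W_{2i\,(r)}W_{2j}=\sum_X c^{\,X}_{ijr}(\al,\nu)\,X,\qquad c^{\,X}_{ijr}\in\CC[\al^2,\nu],
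\end{equation}
where $X$ runs over the ordered monomials in $W_2,W_4,\dots$ of weight $2i+2j-r-1$ and of length
at most two. The polynomials $c^{\,X}_{ijr}$ do not depend on $n$, and \eqref{ope} holds for every
family $W^{(n)}$ with $\nu=n$.
\end{cor}

\begin{proof}
Up to the factor $N_iN_j$, a coefficient of $\Gc$ of weight $d$ is a product $W_{2i\,(r)}W_{2j}$
plus derivatives of the products $W_{2i\,(r')}W_{2j}$ with $r'>r$. The latter have weights less
than $d$. The coefficient belongs to $\Gc_+$ exactly when $r<0$, and in that case the first product
is normally ordered. So \eqref{main} and induction on $d$ express every product $W_{2i\,(r)}W_{2j}$
as an $R$-linear combination of the elements $\no{T^aW_{2l}\,T^bW_{2m}}$ with $l,m\geqslant0$.
For $r\geqslant0$ the weight forces $l+m<i+j$. We put the factors in order by the formula
\[
\no{uv}-\no{vu}=\sum_{r\geqslant0}\frac{(-1)^r}{(r+1)!}\,T^{r+1}(u_{(r)}v)
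\]
and induction on $l+m$. These steps do not involve $n$, and they give \eqref{ope} with coefficients in $R$.

Let $c$ be one of these coefficients. By Lemma~\ref{lem:free} we have $c(\al,n)\in\CC[\al]$ for all
$n\geqslant i+j$. Write $c$ as a fraction in lowest terms over $\CC[\al^2,\nu]$ and suppose that some
$\ka_h$ divides the denominator. Then the numerator vanishes at the points
\[
\nu=n,\qquad \al^{-2}=(2n-2h)(2n-2h+1)
\]
for all large $n$. These are infinitely many points of the curve $\ka_h=0$. Since $\ka_h$ is
irreducible in $\CC[\al^2,\nu]$, it divides the numerator, a contradiction.
\end{proof}

\begin{cor}\label{cor:d}
Let $n\geqslant3$, $k\ne2-2n$ and $\al=\ga-\ga^{-1}$. Then $\Wc^k(\oa_{2n})$ is freely generated
by $P_n$ and $W^{(n)}_2,\dots,W^{(n)}_{2n-2}$. Its defining relations are the singular part
of \eqref{PP} and the relations \eqref{main}, in which the elements $W^{(n)}_{2i}$ with $i\geqslant n$
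are expressed through the generators by the regular part of \eqref{PP}. When written in ordered
monomials, all these relations have coefficients polynomial in $\al$.
\end{cor}

\begin{proof}
The generators are those of \cite{lf}; we recall the argument for use in Sec.~\ref{sec:bc}.
Set $X=J_{l+1}-J_l$ and $Y=J_{l+1}+J_l$. The coefficients of the operator
\begin{equation}\label{two}
(\al\di+J_{l+1})(\al\di+J_l)=\al^2\di^2+\al Y\di+\tfrac14\big(Y^2+2\al\,TY\big)-\tfrac14\big(X^2+2\al\,TX\big)
\end{equation}
belong to the kernel of $Q_{\be_l}$ by \eqref{ker}. Hence so does $P_n$, for $l=1,\dots,n-1$.
The automorphism $J_1\mapsto-J_1$ changes the sign of $P_n$ and exchanges $\be_0$ and $\be_1$.
So for generic $\ga$ the element $P_n$ belongs to $\Wc^k(\oa_{2n})$, and by \eqref{PP} so do all
$W^{(n)}_{2i}$. By continuity this holds for all $\ga\ne0$. The leading term of $P_n$ is
$J_1\cdots J_n$. Thus the ordered monomials in the given elements are linearly independent by
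Lemma~\ref{lem:free}, and they form a basis by Proposition~\ref{prop:ff}.

Relation \eqref{PP} has polynomial coefficients in its singular part. For $i\geqslant n$ it says that
$W^{(n)}_{2i}$ is $\ka_{n+1}\cdots\ka_i$ times the coefficient of $x^{2i-2n}$ on the left hand side.
Next, the induction used for Corollary~\ref{cor:quad} applies to the second relation in \eqref{main}.
It expresses $P_{n\,(r)}W^{(n)}_{2i}$ for $r\geqslant0$ and $i<n$ through the elements
$\no{T^aP_n\,T^bW^{(n)}_{2l}}$ with $l<i$. Together with \eqref{ope} this gives all products
of the generators. The coefficients are polynomial by Lemma~\ref{lem:free}, so $\al$ can be specialized.
\end{proof}

\section{Relations in the even spin algebra}

We now regard the rank as a parameter.

\begin{thm}\label{thm:univ}
There is a vertex algebra $\Wc$ over $\CC[\al,\nu]$ which is freely generated by elements
$W_2,W_4,\dots$ with the quadratic defining relations \eqref{ope}. After the $\ka_j$ are inverted,
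these relations take the form $\Gc=\Pi\,\Gc_+$. For any $\al,\nu\in\CC$ formula \eqref{rec}
defines a homomorphism between specializations of $\Wc$,
\begin{equation}\label{coact}
\Wc(\al,\nu+1)\to\Hc\otimes\Wc(\al,\nu),\qquad W_{2i}\mapsto W'_{2i}.
\end{equation}
\end{thm}

\begin{proof}
Let $\Uc$ be the space of sequences $(a_n)_{n\geqslant0}$ of elements $a_n\in\Hc_n[\al]$
of bounded weight, modulo the sequences which vanish for large $n$. With termwise products
it is a vertex algebra over $\CC[\al,\nu]$, where $\nu$ multiplies $a_n$ by $n$.
By Corollary~\ref{cor:quad} the elements $W_{2i}=(W^{(n)}_{2i})_{n\geqslant0}$ satisfy \eqref{ope}.
So their ordered monomials span a vertex subalgebra $\Wc$ over $\CC[\al,\nu]$.

A linear relation between these monomials would hold in $\Hc_n[\al]$ for all large $n$. By
Lemma~\ref{lem:free} its coefficients would vanish at $\nu=n$ for all large $n$, and hence identically.
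Thus $\Wc$ is freely generated. Each coefficient of $\Gc-\Pi\,\Gc_+$, with denominators cleared,
vanishes in $\Uc$ by Theorem~\ref{thm:d}. Conversely, \eqref{ope} was derived from this relation alone.

Finally, the identifications $\Hc_{n+1}=\Hc\otimes\Hc_n$ give a homomorphism $\Uc\to\Hc\otimes\Uc$
which takes $(a_n)$ to $(a_{n+1})$. It takes $\nu$ to $\nu+1$ and $W_{2i}$ to $W'_{2i}$.
Since \eqref{rec} is polynomial in $\al$ and $\nu$, it maps $\Wc$ to $\Hc\otimes\Wc$, and we
may specialize the parameters.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:d}, in weights less than $2n$ the algebra $\Wc(\al,n)$ coincides with the
subalgebra of $\Wc^k(\oa_{2n})$ fixed by the involution $P_n\mapsto-P_n$. So $\Wc$ is the even spin
$\Wc_\infty$-algebra in the form considered in \cite{p:es}. The construction in \cite{kl}
interpolates the same algebras, with different generators and parameters.
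We have not used the results of \cite{kl}.
\qed
\end{remark}

\section{Relations in $\Wc^k(\oa_{2n+1})$ and $\Wc^k(\spa_{2n})$}\label{sec:bc}

The remaining types are obtained by starting the recursion \eqref{rec} at a different value of $\nu$.

\begin{lem}\label{lem:aug}
If $\al,\nu_0\in\CC$ satisfy $\ka_1(\nu_0)=0$, then the projection $\Wc(\al,\nu_0)\to\CC$ to the
component of weight zero is a homomorphism of vertex algebras.
\end{lem}

\begin{proof}
The component of weight zero of $\Gc$ is $F_0(\nu;\xi^2/4\tau^2)$. Only the terms of \eqref{F} with
$r\leqslant\min(i,j)$ contribute to the coefficient of $x^{2i}y^{2j}$. So the coefficient of
$\vac$ in \eqref{ope} is divisible by $N_{\max(i,j)}(\nu)$, and it vanishes at $\nu=\nu_0$.

Consider a nonempty product of modes of the generators, applied to $\vac$. We claim that its projection
is zero, and use induction on the sum of the weights of the generators involved. By the previous
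paragraph, the commutator of two modes is a locally finite combination of nonempty products
for which this sum is smaller. Hence we may permute the modes. If one of them has a nonnegative index,
we move it to the right and get zero. Otherwise the vector has positive weight. This proves the claim.
Such vectors span the kernel of the projection, which is therefore an ideal.
\end{proof}

Let $\g$ be $\oa_{2n+1}$ or $\spa_{2n}$. Assume that $k$ is noncritical and $\ga^2\ne1$.
The last condition excludes the level $k=2-2n$ for $\oa_{2n+1}$ and the level $k=-n-1/2$ for $\spa_{2n}$.
Set
\[
\al=\ga-\ga^{-1},\qquad
\nu_0=\frac{\ga^2-2}{2(\ga^2-1)}\quad\text{for }\oa_{2n+1},\qquad
\nu_0=\frac{2\ga^2-1}{2(\ga^2-1)}\quad\text{for }\spa_{2n}.
\]

\begin{thm}\label{thm:bc}
The algebra $\Wc^k(\g)$ is freely generated by elements $W_2,W_4,\dots,W_{2n}$. Its defining relations
are the quadratic relations \eqref{ope} with $\nu=\nu_0+n$, in which $W_{2i}$ is replaced by zero
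for all $i>n$.
\end{thm}

\begin{proof}
The numbers $\al(2\nu_0-2)$ and $\al(2\nu_0-1)$ equal $-\ga$ and $-\ga^{-1}$ in the orthogonal case,
and $\ga^{-1}$ and $\ga$ in the symplectic case. Hence $\ka_1(\nu_0)=0$. Applying \eqref{coact} $n$ times
and then Lemma~\ref{lem:aug}, we get a homomorphism
\[
\Wc(\al,\nu_0+n)\to\Hc_n .
\]
We denote the images of the generators by $W_{2i}$ again. They satisfy \eqref{ope}, and they are obtained
from the trivial family by applying \eqref{rec} with $\nu=\nu_0,\dots,\nu_0+n-1$.

We claim that after $m$ steps the elements $W_{2i}$ with $i>m$ vanish. Suppose that this holds for $m$.
At the next step $\ka_{m+1}=\ka_1(\nu_0)=0$. For $i>m+1$ and $j\leqslant m$ this is a factor
of the product $\ka_{j+1}\cdots\ka_{i-1}$ in \eqref{rec}, so that $W'_{2i}=0$. The claim follows.

Next we verify that the $W_{2i}$ are annihilated by the screening operators. After the first step
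the only nonzero element of positive weight is
\[
J_1^2+2\al\nu_0\,TJ_1,
\]
where $2\al\nu_0$ equals $\ga-2\ga^{-1}$ or $2\ga-\ga^{-1}$, respectively. It is proportional
to the last element in \eqref{ker} for $\be=\be_0$. The later steps apply $T$ and multiply by the
variables $T^rJ_l$ with $l>1$. So all $W_{2i}$ lie in the kernel of $Q_{\be_0}$.

For $1\leqslant l<n$ consider the two steps which introduce $J_l$ and $J_{l+1}$. First apply them
to an arbitrary family, with $\nu$ an indeterminate. By \eqref{recb} and the Wick theorem, they amount,
up to a nonzero scalar, to applying the product of the operators \eqref{two} taken at $z_1$ and at $z_2$.
Hence the resulting elements are annihilated by $Q_{\be_l}$. They are polynomial in $\nu$,
so this remains true for every value of $\nu$. The later steps preserve the kernel of $Q_{\be_l}$.

By Proposition~\ref{prop:ff}, the elements $W_{2i}$ belong to $\Wc^k(\g)$ for generic $\ga$.
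By continuity the same holds whenever $\ga^2\ne0,1$. The leading terms of $W_2,\dots,W_{2n}$ are
the elementary symmetric polynomials in $J_1^2,\dots,J_n^2$. So their ordered monomials are
linearly independent by Lemma~\ref{lem:free}, and a comparison of characters shows that they
form a basis of $\Wc^k(\g)$.
\end{proof}

\end{document}
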